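# Free algebras from rank 0–1 axioms: all Heyting cases, and an undecidable case just beyond them

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezhanishvili and Gehrke derived Ghilardi's step-by-step description of finitely generated free Heyting algebras as a first case of a programme for varieties with rank 0–1 axioms. We extend the description to every rank 0–1 variety of Heyting algebras and every presentation by generators and relations. No other variety of Heyting algebras has a description of this form. We also show that their functorial procedure reaches the correct lattices after one extra step, and we determine when that step is needed. Finally, we show that the programme has no effective solution in general. Weakening one Heyting axiom gives a finitely based rank 0–1 variety whose free algebra on one generator has an undecidable word problem.

## 1. Background and results

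Lattices are bounded and distributive, and sublattices and homomorphisms preserve the bounds. The *rank* of a term is its nesting depth of →. An equation or inequality has *rank 0–1* if both sides have rank at most 1. A variety has rank 0–1 if it can be axiomatized by such equations. Following [BG], Heyting algebras are the lattices with an operation → satisfying

1. $a\to a=1$;
2. $a\to(b\wedge c)=(a\to b)\wedge(a\to c)$;
3. $(a\vee b)\to c=(a\to c)\wedge(b\to c)$;
4. $(a\to b)\wedge(b\to c)\le a\to c$;
5. $1\to0=0$;
6. $1\to(a\vee b)=(1\to a)\vee(1\to b)$;
7. $b\le a\to b$;
8. $a\wedge(a\to b)\le b$.

Axioms (1)–(6) define *pre-Heyting algebras*.

### Previous results

Ghilardi [G] described the free Heyting algebra over a finite lattice as the union of an explicit chain of finite lattices. Butz [Bu] treated finitely presented Heyting algebras. The main theorem of [BG] derives Ghilardi's chain from the functor for pre-Heyting algebras. Its stated ultimate goal is to extend the construction of free algebras from rank 1 axioms to rank 0–1 axioms.

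Almeida [A] extended Ghilardi's construction to arbitrary lattices and to colimits. He also adapted it to three subvarieties: Boolean, KC and Gödel algebras. Carai [C] described free algebras and coproducts in all varieties of Gödel algebras. (The preprint [A] mentions a reworked version in its author's thesis, which I have not seen.)

General frameworks with sufficient conditions are given in [CvG] and [BGJ]. One-step Heyting algebras and bounded proofs are studied in [BGL]. That work and the theory of stable logics [BB, BdJ] are the closest antecedents of Theorem 1(a) below.

Over Boolean algebras, rank 0–1 axioms are always well behaved. Lewis [L] proved the finite model property and decidability for finitely many such axioms, and Forster and Schröder [FS] gave them a coalgebraic semantics.

### The construction

The *dual* of a lattice is its Priestley space of prime filters, ordered by inclusion. This order is opposite to the one in [BG]. We write $L(X)$ for the lattice of clopen upsets of $X$, and identify lattice elements with clopen upsets of the dual.

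A subset $\tau\subseteq X$ is *rooted* if it has a least element $r(\tau)$. Let $\mathcal P_r(X)$ be the set of closed rooted subsets, with the Vietoris topology, **ordered by reverse inclusion**. Square brackets denote direct images, so $r[\tau]=\{r(T):T\in\tau\}$ when $\tau$ consists of rooted sets.

Let $\mathsf V$ be a variety of Heyting algebras. A *$\mathsf V$-frame* is a finite rooted poset $P$ with $L(P)\in\mathsf V$. A rooted Priestley space $\tau$ is *$\mathsf V$-shaped* if all its finite continuous monotone images are $\mathsf V$-frames. Equivalently, every finite sublattice of $L(\tau)$, with its own Heyting implication, belongs to $\mathsf V$. If $\mathsf V$ has rank 0–1, a finite $\tau$ is $\mathsf V$-shaped exactly when it is a $\mathsf V$-frame (Lemma 4).

A *presentation* is a lattice $D$ together with a set $E\subseteq D^3$. It presents the algebra $A\in\mathsf V$ with a universal lattice homomorphism $\eta:D\to A$ such that $\eta a\to\eta b=\eta c$ for all $(a,b,c)\in E$. Every presentation by generators and relations takes this form after naming subterms. Free algebras are the case where $D$ is free and $E=\emptyset$.

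Put $A_0=\eta[D]$, and let $A_{n+1}$ be the sublattice generated by $\{a\to b:a,b\in A_n\}$. Since $a=1\to a$, these lattices form a chain with union $A$.

A set $\tau$ in the dual of $D$ *respects* $E$ if, for all $(a,b,c)\in E$ and $x\in\tau$,
$$x\in c\iff a\cap\tau\cap{\uparrow}x\subseteq b .$$
Let $X_0$ be the dual of $D$, and define
$$X_1=\{\tau\in\mathcal P_r(X_0):\tau\text{ is $\mathsf V$-shaped and respects }E\},$$
$$X_{n+1}=\{\tau\in\mathcal P_r(X_n):\tau\text{ is $\mathsf V$-shaped and satisfies (G)}\}\qquad(n\ge1).$$
Here (G) is Ghilardi's condition:
$$r[\tau\cap{\uparrow}T]=T\quad\text{for all }T\in\tau. \tag{G}$$

### What is new

**Theorem 1.**

(a) *Let $\mathsf V$ be a rank 0–1 variety of Heyting algebras and $(D,E)$ any presentation. For every $n\ge1$, the space $X_n$ is the dual of $A_n$, and $r:X_{n+1}\to X_n$ is the surjection dual to $A_n\subseteq A_{n+1}$. For $n\ge0$ and $a,b\in L(X_n)$, implication is given by*
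$$a\to b=\{\tau\in X_{n+1}:a\cap\tau\subseteq b\}.$$
*In particular, the dual of $A$ is $\varprojlim X_n$.*

(b) *Conversely, let $\mathsf V$ be any variety of Heyting algebras and $\mathcal C$ any isomorphism-closed class of finite rooted posets. Suppose the conclusion of (a) holds for all finitely generated free $\mathsf V$-algebras, with "is $\mathsf V$-shaped" replaced by "belongs to $\mathcal C$". Then $\mathsf V$ has rank 0–1.*

The main theorem of [BG] is the case where $\mathsf V$ consists of all Heyting algebras, $D$ is finite and free, and $E=\emptyset$.

Theorem 1 covers continuum many varieties. Indeed, there are continuum many stable logics, and their axioms are rank 0–1 inequalities [BB]. They include all the varieties treated in [A] and [C], and the varieties of bounded width and bounded top width.

Next we consider the functorial procedure of [BG]. For a finite lattice $D$, let $K(D)$ be the lattice generated by formal symbols $a\to b$, for $a,b\in D$, subject to (1)–(6). Let $K_{\mathsf V}(D)$ be its quotient by all instances in $D$ of a set of rank 0–1 axioms for $\mathsf V$. In these instances, an occurrence of $a$ outside every implication is read as $1\to a$.

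Put $K_0=D$ and $K_1=K_{\mathsf V}(D)$. For $n\ge1$, let $K_{n+1}$ be the quotient of $K_{\mathsf V}(K_n)$ by
$$1\to(a\to b)=(1\to a)\to(1\to b)\qquad(a,b\in K_{n-1}). \tag{9}$$
The connecting maps are $a\mapsto 1\to a$.

**Theorem 2.** *Let $\mathsf V$ be a rank 0–1 variety of Heyting algebras, $D$ a finite lattice and $E=\emptyset$.*

(a) *For every $n\ge1$, the image of $K_n$ in $K_{n+1}$ is canonically isomorphic to $A_n$.*

(b) *The maps $K_n\to K_{n+1}$, $n\ge1$, are injective for all finite $D$ if and only if no $\mathsf V$-frame contains points $u$ and $v<w$ with $u$ incomparable to both $v$ and $w$.*

(c) *For the variety of all Heyting algebras and $D$ free on two generators, $K_2\to K_3$ is not injective.*

Section 5 of [BG] says that Ghilardi's lattices are obtained by imposing (9). By (c), this is not true stage by stage: the hypothesis $(\star)_2$ of [BG, Proposition 5.4] is an additional restriction. Part (a) repairs the derivation.

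Finally, let $\mathsf U$ be the variety defined by (1)–(6), (8), and the following weakening of (7):
$$b\le(a\to b)\vee\beta,\qquad\text{where }\ \beta=\bigvee_{i=0}^{15}\big((c_0\wedge\dots\wedge c_{i-1})\to c_i\big). \tag{7$'$}$$
The empty meet is 1. Thus $\mathsf U$ is a finitely based rank 0–1 variety lying between Heyting and pre-Heyting algebras.

**Theorem 3.** *The free $\mathsf U$-algebra $F$ on one generator has an undecidable word problem. Moreover:*

(a) *No algorithm produces a chain of finite lattices and embeddings $D_0\hookrightarrow D_1\hookrightarrow\cdots$, with implication tables $D_n^2\to D_{n+1}$, whose union is $F$.*

(b) *The number of elements of $F$ of rank at most $n$ is not a computable function of $n$.*

(c) *$F$ is not residually finite.*

So the goal of [BG] cannot be reached effectively, even in the signature of that paper. Lewis's theorem also fails when Boolean algebras are replaced by distributive lattices.

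## 2. Two lemmas

A Heyting algebra is *well-connected* if $\{1\}$ is a prime filter. The embedding used in the first lemma is a standard device in the theory of stable logics [BB, BdJ].

**Lemma 4.** *Let $M$ be a finite sublattice of a well-connected Heyting algebra $B$. Suppose a rank 0–1 inequality $s\le t$ fails in $M$, taken with its own implication. Then some assignment with values in $M$ gives $s=1$ and $t\ne1$ in $B$.*

*Proof.* Replace each variable occurrence $x$ outside all implications by $1\to x$. Write $s$ as a join of meets, and $t$ as a meet of joins, of implications between lattice terms.

Fix a refuting assignment in $M$. There are a meet $\bigwedge_i(a_i\to b_i)$ from $s$, a join $\bigvee_j(c_j\to d_j)$ from $t$, and a join-irreducible $e\in M$ below the first but not the second. Thus
$$e\wedge a_i\le b_i\ \text{ for all } i,\qquad e\wedge c_j\not\le d_j\ \text{ for all } j.$$

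Define $\iota:{\downarrow}e\to M$ by $\iota(e)=1$ and $\iota(x)=x$ for $x<e$. As $e$ is join-irreducible, $\iota$ is a lattice embedding. So $h(x)=\iota(e\wedge x)$ is a lattice endomorphism of $M$, and $h(x)\le h(y)$ if and only if $e\wedge x\le y$.

Compose the assignment with $h$ and evaluate in $B$. Each $a_i\to b_i$ gets value 1, and no $c_j\to d_j$ does. Hence $s=1$, and $t\neq1$ by well-connectedness. ∎

Consequently, if $\mathsf V$ has rank 0–1, every finite sublattice of a well-connected member of $\mathsf V$ belongs to $\mathsf V$.

**Lemma 5.** *If $\tau$ is $\mathsf V$-shaped, then $L(\tau)$ has a lattice embedding into a well-connected $B\in\mathsf V$ that preserves all existing relative pseudocomplements.*

*Proof.* Consider the first-order theory consisting of:

- the equations of $\mathsf V$ and the axiom of well-connectedness;
- the diagram of the lattice $L(\tau)$;
- the sentence $a\to b=c$ whenever $c$ is the largest element of $L(\tau)$ with $a\wedge c\le b$.

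Any finite part holds in the sublattice generated by the constants it mentions. That sublattice is finite, belongs to $\mathsf V$, and is well-connected because $\tau$ is rooted. Now apply compactness. ∎

We also use the fact that the sets $a\setminus b$, for $a,b\in L(X)$, form a base of $X$. Hence, for closed $\tau,\tau'\subseteq X$,
$$\tau'\subseteq\tau\iff\forall a,b\in L(X)\ \ (a\cap\tau\subseteq b\ \Rightarrow\ a\cap\tau'\subseteq b). \tag{10}$$
The Vietoris topology is generated by the sets $\{\tau:a\cap\tau\subseteq b\}$ and their complements.

## 3. Proof of Theorem 1

### Part (a)

Put $D_0=D$ and $D_n=A_n$ for $n\ge1$. Let $j_n:D_n\to A$ be $\eta$ or the inclusion, respectively. Let $Z$ and $Z_n$ be the duals of $A$ and $D_n$, and let $q_n:Z\to Z_n$ be dual to $j_n$. For $n\ge1$, the map $q_n$ is onto.

**Step 1: $Z_{n+1}$ embeds in $\mathcal P_r(Z_n)$.** For $z\in Z$, the set $q_n[{\uparrow}z]$ is closed and has root $q_n(z)$. The prime filter representation of Heyting algebras gives, for $a,b\in D_n$,
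$$j_na\to j_nb\in z\iff a\cap q_n[{\uparrow}z]\subseteq b. \tag{11}$$
The elements $j_na\to j_nb$ generate $D_{n+1}$. So (10) and (11) give
$$q_{n+1}(z)\le q_{n+1}(z')\iff q_n[{\uparrow}z]\supseteq q_n[{\uparrow}z'].$$
Thus $q_{n+1}(z)\mapsto q_n[{\uparrow}z]$ is a well-defined order embedding of $Z_{n+1}$ into $\mathcal P_r(Z_n)$. It is continuous by (11), hence a topological embedding by compactness.

Identify $Z_{n+1}$ with its image. Then $rq_{n+1}=q_n$, so $r$ is dual to $D_n\to D_{n+1}$, and (11) is the asserted formula for implication. It remains to determine the image.

**Step 2: reformulating (G).** Put $E_0=E$ and, for $n\geq1$,
$$E_n=\{(a,b,a\to b):a,b\in A_{n-1}\}\subseteq D_n^3 .$$
Let $n\ge1$. By Step 1, a closed set $\tau\subseteq Z_n$ respects $E_n$ exactly when
$$a\cap T\subseteq b\iff a\cap r[\tau\cap{\uparrow}T]\subseteq b$$
for all $T\in\tau$ and $a,b\in D_{n-1}$. By (10), this is (G).

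It therefore suffices to prove, for every $n\geq0$, that
$$Z_{n+1}=\{\tau\in\mathcal P_r(Z_n):\tau\text{ is $\mathsf V$-shaped and respects }E_n\}. \tag{12}$$
Then $Z_n=X_n$ follows by induction.

**Step 3: the inclusion $\subseteq$ in (12).** Let $\tau=q_n[{\uparrow}z]$. Then $L(\tau)$ embeds as a lattice in $L({\uparrow}z)\cong A/z$, which is a well-connected member of $\mathsf V$. By Lemma 4, $\tau$ is $\mathsf V$-shaped.

Let $(a,b,c)\in E_n$, and let $x=q_n(y)$ with $y\ge z$. Since $j_na\wedge j_nc\le j_nb$, we have $a\cap c\cap\tau\subseteq b$. If $x\in c$, then ${\uparrow}x\subseteq c$, so $a\cap\tau\cap{\uparrow}x\subseteq b$. If $x\notin c$, then $j_na\to j_nb\notin y$. By (11), the subset $q_n[{\uparrow}y]$ of $\tau\cap{\uparrow}x$ then meets $a\setminus b$. So $\tau$ respects $E_n$.

**Step 4: the inclusion $\supseteq$ in (12).** Let $\tau$ belong to the right side. Take $B$ from Lemma 5, and let $\rho:D_n\to L(\tau)\to B$ be restriction followed by the embedding. Since $\tau$ respects $E_n$,
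$$\rho a\to\rho b=\rho c\qquad\text{for }(a,b,c)\in E_n. \tag{13}$$

We claim there is a Heyting homomorphism $h:A\to B$ with $hj_n=\rho$. For $n=0$, this is the universal property of $A$.

For $n\ge1$, the map $\eta$ sends triples of $E$ into $E_n$. So the universal property gives $h$ with $h\eta=\rho\eta$, that is, $h=\rho$ on $A_0$. If $h=\rho$ on $A_i$ with $i<n$, then (13) gives $h=\rho$ on the generators of $A_{i+1}$. This proves the claim.

The set $z=h^{-1}(1)$ is a prime filter, because $B$ is well-connected. For $a,b\in D_n$,
$$j_na\to j_nb\in z\iff\rho a\le\rho b\iff a\cap\tau\subseteq b .$$
By (10) and (11), $\tau=q_n[{\uparrow}z]\in Z_{n+1}$. ∎

### Part (b)

Let $\mathsf V'$ be the variety of Heyting algebras defined by the rank 0–1 equations true in $\mathsf V$. Start from $X_0=2^m$, the dual of the free lattice on $m$ generators. Write $X_n^{\mathcal C}$ and $X_n'$ for the sequences associated with $\mathcal C$ and $\mathsf V'$.

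Part (a), applied to all Heyting algebras, shows that every upset of $\mathcal P_r(2^m)$ is the value of a term of rank at most 1. Two such terms are equal in $\mathsf V$ exactly when their values agree on $X_1^{\mathcal C}$. They are equal in $\mathsf V'$ exactly when their values agree on $X_1'$. The two varieties have the same rank 0–1 equations, so $X_1^{\mathcal C}=X_1'$ by (10).

Every finite rooted poset embeds in some $2^m$. Hence $\mathcal C$ is the class of $\mathsf V'$-frames, and $X_n^{\mathcal C}=X_n'$ for all $n$ and $m$. Every term has the same value in the two sequences. Therefore $\mathsf V$ and $\mathsf V'$ satisfy the same equations. ∎

## 4. Proof of Theorem 2

Let $X$ be the dual of a finite lattice $D$. By [BG, Lemma 3.6 and Theorem 4.2], the dual of $K(D)$ is $\mathcal P_r(X)$. The generator $a\to b$ corresponds to $\{\tau:a\cap\tau\subseteq b\}$, and $a\mapsto1\to a$ is dual to $r$. Imposing a relation on a finite lattice deletes the points of its dual at which the two sides differ.

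A point $\tau$ therefore survives in $K_{\mathsf V}(D)$ exactly when the two sides of each axiom agree at the root of $\tau$ under every assignment in $L(\tau)$. By Lemma 4 with $M=B=L(\tau)$, this says that $\tau$ is a $\mathsf V$-frame.

Now consider (9). A point $\tau$ belongs to its left side exactly when $a\cap r(\tau)\subseteq b$, since $r(\tau)$ is the largest set in $\tau$. It belongs to the right side exactly when $a\cap r[\tau]\subseteq b$. By (10), the duals $Y_n$ of the $K_n$ are thus given by $Y_0=X_0$, $Y_1=X_1$ and
$$Y_{n+1}=\{\tau\in\mathcal P_r(Y_n):\tau\text{ is a $\mathsf V$-frame and }r[\tau]=r(\tau)\}\qquad(n\ge1).$$
The last condition is only the instance $T=r(\tau)$ of (G). In particular, $X_n\subseteq Y_n$.

**Part (a).** By duality and Theorem 1, it suffices to show that $r[Y_{n+1}]=X_n$ for $n\ge1$. The inclusion $\supseteq$ holds because $r[X_{n+1}]=X_n$. We prove $\subseteq$ by induction. The case $n=1$ is trivial.

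Let $n\ge2$, $\xi\in Y_{n+1}$ and $\tau=r(\xi)$. Take $T\in\tau$. Since $r[\xi]=\tau$, some $\tau'\in\xi\subseteq Y_n$ has root $T$. By induction, $T\in X_{n-1}$. Also $\tau'\subseteq\tau\cap{\uparrow}T$, so
$$T=r(\tau')=r[\tau']\subseteq r[\tau\cap{\uparrow}T]\subseteq T.$$
Thus $\tau$ is a $\mathsf V$-frame contained in $X_{n-1}$ and satisfying (G). That is, $\tau\in X_n$.

**Parts (b) and (c).** By the proof of (a), the map $K_n\to K_{n+1}$ is injective exactly when $Y_n=X_n$.

Suppose $Y_n=X_n$ but $\tau\in Y_{n+1}\setminus X_{n+1}$. Then there are $T\in\tau$ and $y\in T$ such that no member of $\tau$ contained in $T$ has root $y$. Choose such a pair with $y$ maximal. Note that $r(T)<y$.

Since $y\in r(\tau)=r[\tau]$, some $T'\in\tau$ has root $y$. Then $T'\not\subseteq T$. Pick $z\in T'\setminus T$, so that $z>y$. By maximality of $y$, some $T''\in\tau$ with $T''\subsetneq T'$ has root $z$. Both $T'$ and $T''$ contain $z$ and omit $r(T)$, so both are incomparable with $T$. Hence the $\mathsf V$-frame $\tau$ contains the configuration in (b).

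Conversely, suppose a $\mathsf V$-frame $P$ contains such points $u,v,w$. Let $Q$ be the subposet consisting of these three points and the root, and let $Q^\top$ be $Q$ with a new top. Map $x\in P$ to $\top$ if $x\ge u$ and $x\ge v$. Otherwise map $x$ to the largest element of $Q$ below it. This map is monotone with image $Q$ or $Q^\top$. By Lemma 4, one of these two posets is a $\mathsf V$-frame, and so is every chain with one to four elements.

Take $X_0$ containing a chain $0<1<2<3$, and write subsets as words. The sets
$$\tau=\{012,\ 01,\ 12,\ 2\},\qquad \tau^\top=\{0123,\ 013,\ 123,\ 23,\ 3\}$$
are isomorphic as posets to $Q$ and $Q^\top$. In each, the set of roots of the members equals the largest member. But (G) fails at $T=01$ and at $T=013$, respectively, because no member contained in $T$ has root $1$. So one of the two sets lies in $Y_2\setminus X_2$. This proves (b).

The set $\tau$ needs only a three-element chain, and $2^2$ contains one. This proves (c). ∎

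## 5. Proof of Theorem 3

We reduce the domino problem. The proof adapts two familiar devices of modal logic: a "spy point" that sees the whole model [BS], and the coding of many labels by one variable along a path. The term $\beta$ is the usual bounded-cardinality formula [CZ]. The key point is Lemma 7(ii), where the order turns a bound on one-step successors into a bound on two-step successors.

### 5.1 Frames

Call a poset $W$ with a binary relation $R$ *admissible* if, for all $x,y\in W$:

- **(F1)** $x\le y$ implies $R(y)\subseteq R(x)$;
- **(F2)** $x\in R(x)$, and $R(x)$ has a least element;
- **(F3)** $R(x)\subseteq{\uparrow}x$ or $|R(x)|\le15$.

The next lemma specializes the representation of Celani and Jansana [CJ].

**Lemma 6.** *The upsets of an admissible frame, with $a\to b=\{x:a\cap R(x)\subseteq b\}$, form an algebra in $\mathsf U$. Every algebra in $\mathsf U$ embeds in one of this form.*

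*Proof.* By (F1), $a\to b$ is an upset. Axioms (1)–(4) are immediate, and (5), (6), (8) follow from (F2).

For (7′), let $x\in b\setminus\beta$. There are points $y_i\in R(x)$ with $y_i\in(c_0\cap\dots\cap c_{i-1})\setminus c_i$, for $0\le i\le15$. These 16 points are distinct. By (F3), $R(x)\subseteq{\uparrow}x\subseteq b$, so $x\in a\to b$.

Conversely, let $W$ be the poset of prime filters of an algebra in $\mathsf U$. For $x\in W$, write $a\preceq_x b$ if $a\to b\in x$. By (1)–(4), this is a preorder extending $\le$, for which $\wedge$ and $\vee$ are still meet and join. It is therefore the preorder induced by a lattice quotient.

Let $R(x)$ consist of the prime filters that are upward closed under $\preceq_x$. The prime filter theorem in the quotient shows that $a\to b\in x$ exactly when every $y\in R(x)$ containing $a$ contains $b$. So the Stone embedding preserves →.

Condition (F1) is clear, and (8) gives $x\in R(x)$. The set $f=\{a:1\to a\in x\}$ is a prime filter by (1), (2), (5) and (6). It lies in $R(x)$ by (4), and it is contained in every member of $R(x)$. This proves (F2).

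For (F3), suppose $R(x)$ contains distinct points $y_0,\dots,y_{15}$. Number them so that $y_j\not\subseteq y_i$ for $j>i$. Choose $c_{ij}\in y_j\setminus y_i$ and put $c_i=\bigvee_{j>i}c_{ij}$. Then $y_i$ contains $c_0,\dots,c_{i-1}$ but not $c_i$. Hence $\beta\notin x$. Axiom (7′) with $a=1$ now gives $x\subseteq f$, so $R(x)\subseteq{\uparrow}x$. ∎

A *model* is an admissible frame with an upset interpreting one variable $p$. We use classical modal formulas in $p$, with Boolean connectives $\neg,\wedge,\vee,\supset$, and with $\Box,\Diamond$ interpreted by $R$.

Every such formula is effectively equivalent to a Boolean combination of terms of $\mathsf U$ in $p$. For the inductive step, put the argument of $\Box$ in conjunctive normal form and use
$$\Box(\neg a_1\vee\dots\vee\neg a_k\vee b_1\vee\dots\vee b_l)=\textstyle\bigwedge_i a_i\to\bigvee_j b_j .$$
So every formula is effectively equivalent to a disjunction of formulas $s\wedge\neg t$, with $s,t$ terms. By Lemma 6, $s\wedge\neg t$ is satisfiable exactly when $s\not\le t$ in $F$. It therefore suffices to prove that satisfiability in models is undecidable.

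Write $R^2(x)=\bigcup_{y\in R(x)}R(y)$, and put
$$\delta=\Box\neg\Box p,\qquad\gamma=\Box\delta,\qquad\sigma=(\delta\wedge\neg\Box\delta)\vee(\gamma\wedge\neg\Box\gamma).$$

**Lemma 7.** *In every model:*

(i) *if $|R(x)|\ge16$, then $R^2(x)\subseteq R(x)$;*

(ii) *if $x\models\Box\sigma$, then $|R^2(x)|\le15$.*

*Proof.* Part (i) follows from (F3) and (F1).

For (ii), let $y$ be the least element of $R(x)$. By (F1), $R^2(x)\subseteq R(y)$. The formulas $\delta$ and $\gamma$ define upsets, so $y\models\sigma$ implies $R(y)\not\subseteq{\uparrow}y$. By (F3), $|R(y)|\le15$. ∎

### 5.2 The formula

A domino system is a finite nonempty set $\mathcal T$ with binary relations $H_1,H_2$. A *tiling* is a map $t:\mathbb N^2\to\mathcal T$ with $t(g)\,H_i\,t(g+e_i)$ for all $g$ and $i=1,2$, where $e_1,e_2$ are the unit vectors. It is undecidable whether a given system has a tiling [Be].

Let $\Lambda=\mathcal T\times(\mathbb Z/4)^2$ and $N=|\Lambda|$. Fix a bijection $\lambda\mapsto n_\lambda$ from $\Lambda$ onto $\{1,3,\dots,2N-1\}$. Let $p_n$ be $p$ for even $n$ and $\neg p$ for odd $n$. Define
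$$\alpha_0=\gamma\wedge\Box(\gamma\supset p),\qquad \alpha_n=\gamma\wedge p_n\wedge\Diamond\alpha_{n-1}\quad(0<n<2N),$$
$$\chi_\lambda=\gamma\wedge\neg p\wedge\neg\alpha_{n_\lambda}\wedge\Diamond\alpha_{n_\lambda},\qquad \pi_s=\bigvee_{t\in\mathcal T}\chi_{(t,s)}\quad(s\in(\mathbb Z/4)^2).$$

The *type* of a point is the list of truth values there of $\delta$, $\gamma$, and all the formulas $\alpha_n$, $\pi_s$, $\Diamond\pi_s$. Let $\Diamond_{\ge k}\varphi$ say at $x$ that the points of $R(x)$ satisfying $\varphi$ realize at least $k$ types. Define $\Diamond^2_{\ge k}\varphi$ in the same way using $R^2(x)$. There are finitely many types, so both are expressible by ordinary modal formulas.

For $(t,s)\in\Lambda$, put
$$\Theta_{(t,s)}=\bigwedge_{\mu\ne(t,s)}\neg\chi_\mu\ \wedge\ \Box\sigma\ \wedge\ \Diamond^2_{\ge14}\neg\pi_{s+e_1+e_2}\ \wedge\ \bigwedge_{i=1,2}\Diamond\bigvee_{tH_it'}\chi_{(t',s+e_i)} .$$
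Finally, put
$$\Theta=\Diamond_{\ge16}\top\ \wedge\ \Diamond\bigvee_\lambda\chi_\lambda\ \wedge\ \Box\bigwedge_\lambda(\chi_\lambda\supset\Theta_\lambda).$$
We show that $\Theta$ is satisfiable if and only if a tiling exists.

### 5.3 From a model to a tiling

Suppose $o\models\Theta$. Let $C$ be the set of points of $R(o)$ satisfying some $\chi_\lambda$. It is nonempty, and each $x\in C$ satisfies $\chi_\lambda$ for a unique $\lambda=(t(x),s(x))$.

For $x\in C$ and $i=1,2$, choose $f_i(x)\in R(x)$ witnessing the last conjunct of $\Theta_\lambda$. By Lemma 7(i), $f_i(x)\in R(o)$, and hence $f_i(x)\in C$. Thus
$$s(f_ix)=s(x)+e_i,\qquad t(x)\,H_i\,t(f_ix).$$

By Lemma 7(ii), $R^2(x)$ has at most 15 points. At least 14 of them falsify $\pi_{s(x)+e_1+e_2}$. Both $f_1f_2x$ and $f_2f_1x$ lie in $R^2(x)$ and satisfy this formula, so they are equal.

Hence $f_1$ and $f_2$ commute on $C$. For any $x\in C$, the map $(i,j)\mapsto t(f_1^if_2^jx)$ is a tiling.

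### 5.4 From a tiling to a model

Let $t$ be a tiling. Give $g\in\mathbb N^2$ the label $\lambda(g)=(t(g),g\bmod4)$. Let $G$ consist of the *grid points* $\mathbb N^2$ and new *path points* $\ell_0,\dots,\ell_{2N-1}$. For a grid point $g$, write $\ell(g)=\ell_{n_{\lambda(g)}}$. Define
$$S(g)=\{g,\ g+e_1,\ g+e_2,\ \ell(g)\}\quad(g\in\mathbb N^2),$$
$$S(\ell_0)=\{\ell_0\},\qquad S(\ell_n)=\{\ell_n,\ell_{n-1}\}\quad(n>0).$$

Let $W=G\sqcup G'\sqcup\{o,m\}$, where $G'=\{g':g\in G\}$ is a copy of $G$. Make $o$ the least element, put $g'<h$ for $h\in S(g)$, and add no other strict comparabilities. Define
$$R(g)=S(g)\cup\{g'\},\qquad R(g')=\{o\}\cup\bigcup_{h\in S(g)}R(h)\qquad(g\in G),$$
$$R(o)=W,\qquad R(m)=\{m\}.$$
Let $p$ hold exactly at $m$ and at the $\ell_n$ with $n$ even. These points are maximal, so they form an upset.

**The frame is admissible.** Condition (F1) and the reflexivity of $R$ hold by construction. The least elements of $R(g)$, $R(g')$, $R(o)$ and $R(m)$ are $g'$, $o$, $o$ and $m$, respectively. This gives (F2).

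The points $o$ and $m$ satisfy the first alternative of (F3). For $g\in G$, we have $R(g)\subseteq R(g')=R^2(g)$. If $g$ is a path point, the latter set has at most 6 elements. If $g$ is a grid point, it has exactly 15:

- the six grid points $g+\Delta$, where $\Delta=\{0,e_1,e_2,2e_1,e_1+e_2,2e_2\}$;
- the four path points $\ell(g)$, $\ell(g+e_1)$, $\ell(g+e_2)$ and $\ell_{n_{\lambda(g)}-1}$;
- the four points $g'$, $(g+e_1)'$, $(g+e_2)'$ and $\ell(g)'$;
- the point $o$.

So (F3) holds.

**The formulas have their intended meanings.** The formula $\Box p$ holds only at $m$. Hence $\delta$ defines $G\cup G'$ and $\gamma$ defines $G$. Since $g$ sees $g'$ and $g'$ sees $o$, the formula $\sigma$ holds throughout $G\cup G'$.

The formula $\alpha_0$ holds only at $\ell_0$. The points of $G$ that see $\ell_n$ are $\ell_n$, the point $\ell_{n+1}$ if it exists, and, for odd $n$, the grid points $g$ with $\ell(g)=\ell_n$. Grid points falsify $p$. By induction, $\alpha_n$ holds only at $\ell_n$. Therefore $\chi_\lambda$ defines the grid points with label $\lambda$, and $\pi_s$ defines those with residue $s$.

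**The 15 listed points have different types.** The formulas $\delta$ and $\gamma$ separate $G$, $G'$ and $o$. The formulas $\pi_s$ and $\alpha_n$ separate the ten listed points of $G$.

For a grid point $h$, the point $h'$ satisfies $\Diamond\pi_s$ exactly when $s\in h+\Delta$ modulo 4. Distinct translates of $\Delta$ in $(\mathbb Z/4)^2$ are different sets, because both projections of $\Delta$ equal $\{0,1,2\}$. The point $\ell(g)'$ satisfies no $\Diamond\pi_s$. So the four listed points of $G'$ are separated too.

Let the grid point $g$ have residue $s$. Exactly one of the 15 points satisfies $\pi_{s+e_1+e_2}$, so $g\models\Diamond^2_{\ge14}\neg\pi_{s+e_1+e_2}$. The other conjuncts of $\Theta_{\lambda(g)}$ hold by the above and because $t$ is a tiling. Finally, the $2N\ge32$ path points have different types. Thus $o\models\Theta$.

This proves that the word problem of $F$ is undecidable.

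### 5.5 Parts (a)–(c)

(a) Such a chain would decide the word problem. Evaluate both terms at a sufficiently late stage and compare the results.

(b) Using lattice normal forms, compute a finite list of terms representing all terms of rank at most $n$ in $p$. Enumerate the equational consequences of the axioms, and merge terms of the list when they are proved equal. If the number of elements of rank at most $n$ were computable, we would know when all merges had occurred. This would decide the word problem.

(c) If $F$ were residually finite, every false equation in $p$ would fail in a finite member of $\mathsf U$. Searching simultaneously for proofs and for finite counterexamples would decide the word problem. ∎

## 6. Sharpness

For finite $D$ and finitely many axioms, the construction in Theorem 1(a) is an algorithm. No such algorithm survives any of the following three relaxations.

- **Weakening the Heyting axioms.** This is Theorem 3.
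- **Adding an operation.** Upset lattices are Heyting algebras. By Lemma 6, adding a true Heyting implication to $\mathsf U$ as a second operation is therefore conservative. This gives an undecidable variety of Heyting algebras with one extra binary operation. It has finitely many axioms, and none of them nests the two implications in any way.
- **Allowing rank 2.** Every Heyting axiom $\varphi=1$ is equivalent to a rank 2 inequality $\bigwedge(p_{\psi*\theta}\leftrightarrow(p_\psi*p_\theta))\le p_\varphi$, obtained by naming its compound subterms. Shehtman constructed a finitely axiomatized undecidable superintuitionistic logic; see [CZ, Chapter 16].

I do not know whether every finitely based rank 0–1 variety in the signature $\{\wedge,\vee,\to,0,1\}$ satisfying (1)–(4) and (7) is decidable.

## References

[A] R. N. Almeida, *Colimits and free constructions of Heyting algebras through Esakia duality*, arXiv:2402.08058.

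[BB] G. Bezhanishvili and N. Bezhanishvili, Locally finite reducts of Heyting algebras and canonical formulas, *Notre Dame J. Formal Logic* 58 (2017).

[BdJ] N. Bezhanishvili and D. de Jongh, Stable formulas in intuitionistic logic, *Notre Dame J. Formal Logic* 59 (2018).

[Be] R. Berger, The undecidability of the domino problem, *Mem. Amer. Math. Soc.* 66 (1966).

[BG] N. Bezhanishvili and M. Gehrke, Finitely generated free Heyting algebras via Birkhoff duality and coalgebra, *Log. Methods Comput. Sci.* 7(2:9) (2011).

[BGJ] N. Bezhanishvili, S. Ghilardi and M. Jibladze, Free modal algebras revisited: the step-by-step method, in *Leo Esakia on Duality in Modal and Intuitionistic Logics*, Springer, 2014, 43–62.

[BGL] N. Bezhanishvili, S. Ghilardi and F. M. Lauridsen, One-step Heyting algebras and hypersequent calculi with the bounded proof property, *J. Logic Comput.* 27 (2017), 2135–2169.

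[BS] P. Blackburn and J. Seligman, Hybrid languages, *J. Logic Lang. Inform.* 4 (1995).

[Bu] C. Butz, *Finitely presented Heyting algebras*, BRICS report, 1998.

[C] L. Carai, *Free algebras and coproducts in varieties of Gödel algebras*, arXiv:2406.05480.

[CJ] S. Celani and R. Jansana, Bounded distributive lattices with strict implication, *Math. Log. Quart.* 51 (2005).

[CvG] D. Coumans and S. van Gool, On generalizing free algebras for a functor, *J. Logic Comput.* 23 (2013).

[CZ] A. Chagrov and M. Zakharyaschev, *Modal Logic*, Oxford University Press, 1997.

[FS] J. Forster and L. Schröder, *Non-iterative modal logics are coalgebraic*, arXiv:2006.05396.

[G] S. Ghilardi, Free Heyting algebras as bi-Heyting algebras, *C. R. Math. Rep. Acad. Sci. Canada* 14 (1992).

[L] D. Lewis, Intensional logics without iterative axioms, *J. Philos. Logic* 3 (1974).
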